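\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dpl}{{\dotplus}}
\newcommand{\KO}{{\mathcal{O}}}

\title[Ordinal ranks and the computable Friedman-Stanley jump]{Ordinal ranks and the computable\\ Friedman-Stanley jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and San Mauro proved that every hyperarithmetic equivalence relation computably reduces to a transfinite iterate of the computable Friedman-Stanley jump of the identity, and to every fixed point of this jump. We give a short proof, which codes each equivalence class by a set of ordinals and shows that any notation for a large enough ordinal will do. We also give an injury-free proof of their characterization of the ceers which are light for the jump.
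\end{abstract}

\maketitle

\section{Introduction}

Given equivalence relations $E$ and $F$ on $\omega$, one writes $E\leq F$, and calls $E$ \emph{computably reducible} to $F$, when some computable $f$ satisfies
\[
x\mathrel{E}y \Leftrightarrow f(x)\mathrel{F}f(y)
\]
for all $x$ and $y$. This preorder has been examined both on the c.e.\ equivalence relations, or \emph{ceers} \cite{GG}, and far beyond them \cite{CHM,FFHKMM}, often with Borel reducibility as a guide. In the Borel theory, a basic scale of complexity is obtained by iterating the jump of Friedman and Stanley \cite{FS}. Clemens, Coskey, and Krakoff \cite{CCK} effectivized this scale as follows.

\begin{defn}
Let $[X]_E$ be the union of the $E$-classes which meet $X$. The \emph{jump} $E^\dpl$ of $E$ is given by
\[
i\mathrel{E^\dpl}j \Leftrightarrow [W_i]_E=[W_j]_E.
\]
Its iterates along Kleene's $\KO$ are
\[
E^{\dpl 1}=E,\qquad E^{\dpl 2^b}=(E^{\dpl b})^\dpl,\qquad E^{\dpl 3\cdot 5^e}=\bigoplus_n E^{\dpl \varphi_e(n)}.
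\]
Here $\bigoplus_n E_n$ relates $\langle n,x\rangle$ to $\langle m,y\rangle$ when $n=m$ and $x\mathrel{E_n}y$.
\end{defn}

It is shown in \cite{CCK} that every hyperarithmetic (HYP) \emph{set} is $m$-reducible to an iterated jump of the identity relation $\Id$, and hence to every fixed point of the jump. Andrews and San Mauro \cite{AS} answered a question of \cite{CCK} by proving the same for HYP \emph{equivalence relations} under computable reducibility. The main purpose of this paper is to give a simple proof of their theorem.

\subsection{Preliminaries}
Our notation follows \cite{Soare} and \cite{Sacks}. In particular, $\abs{a}$ is the ordinal denoted by $a\in\KO$, and every computable ordinal has a notation. We abbreviate $[X]_E=[Y]_E$ by $X=_EY$. For $A\subseteq\omega$, the equivalence relation $E_A$ collapses $A$ to one class and leaves all other classes singletons.

\begin{obs}\label{obs:monotone}
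If $E\leq F$, then $E^\dpl\leq F^\dpl$. If $a\leq_\KO b$, then $E^{\dpl a}\leq E^{\dpl b}$.
\end{obs}
\begin{proof}
For the first statement, send a c.e.\ set to its image under the given reduction. For the second, induct on $b$. Every relation reduces to its jump via $x\mapsto\{x\}$, and every summand reduces to the sum.
\end{proof}

We identify an ordinal with the set of smaller ordinals. A point $u$ of a strict partial order $\prec$ has \emph{rank}
\[
\rho(u)=\sup\{\rho(v)+1 : v\prec u\}.
\]
We set $\rho(u)=\infty$ if an infinite descending sequence starts at $u$. With $\infty+1=\infty$ placed above all ordinals, the displayed equation holds for these points too. If $\prec$ is well-founded, then by induction and transitivity the ranks of the predecessors of $u$ form an initial segment of the ordinals. That is,
\begin{equation}\label{eq:rank}
\{\rho(v): v\prec u\}=\rho(u).
\end{equation}

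Trees are nonempty subsets of $\omega^{<\omega}$ closed under initial segments, ordered so that proper extensions are smaller. We write $\rk_T(\sigma)$ for the rank of $\sigma$ in $T$, and $\rk(T)$ for the rank of the root $\emptyset$. All we need to know about HYP sets is the following textbook consequence of Kleene's normal form and Spector's boundedness theorem (see \cite[Chapters I and II]{Sacks}).

\begin{fact}\label{fact:trees}
For every HYP set $A$, there are a computable ordinal $\alpha$ and a uniformly computable sequence of trees $T_n$ so that $\rk(T_n)=\infty$ for $n\in A$ and $\rk(T_n)<\alpha$ for $n\notin A$.
\end{fact}

We recall the reason. Both $A$ and its complement are $\Sigma^1_1$, so the normal form gives uniformly computable trees $T_n,T'_n$ with $T_n$ having an infinite path exactly when $n\in A$, and $T'_n$ exactly when $n\notin A$. The tree of pairs $(\sigma,\tau)\in T_n\times T'_n$ of equal length is always well-founded, and $T_n$ embeds in it when $n\notin A$. Join these trees at a new root, and let $\alpha$ be the type of the Kleene--Brouwer ordering of the result.

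\subsection{Two theorems of Andrews and San Mauro}
In Section~\ref{sec:hyp}, we prove the cofinality theorem \cite[Theorem 1.13]{AS} in the following form.

\begin{thm}\label{thm:main}
Let $E$ be a HYP equivalence relation.
\begin{enumerate}
\item There is a computable ordinal $\delta$ so that $E\leq F^{\dpl b}$ for every equivalence relation $F$ and every $b\in\KO$ with $\abs{b}\geq\delta$. In particular, $E\leq \Id^{\dpl b}$ for some $b\in \KO$.
\item If $F^\dpl\leq F$, then $E\leq F$.
\end{enumerate}
\end{thm}

The theorem in \cite{AS} provides one notation $b$, built during the proof. Part (1) is stronger, since notations for the same ordinal can give incomparable iterates \cite[Theorem 1.11]{AS}.

The argument in \cite[Section 6]{AS} refines that of \cite[Section 3]{CCK}. It introduces an auxiliary reducibility from sets to jumps, and shows that further jumps absorb complements and effective unions. It then climbs the HYP hierarchy by a uniform induction, and finally transfers the result from sets to equivalence relations. It also relies on results of \cite{CCK} about products with $\Id$ and about iterates of a fixed point. We need none of these steps. Instead, we send $x$ to the set of ordinals
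\[
\alpha\cup\{\alpha+y : y\mathrel{E}x\},
\]
and we observe that the jump can compare ordinals, because an ordinal is the set of its predecessors. The longer argument does yield sharp bounds at finite levels \cite[Theorem 6.6]{AS}, which we do not recover.

Several ingredients have earlier sources. Fokina, Friedman, Harizanov, Knight, McCoy, and Montalb\'an \cite{FFHKMM} describe the class of $x$ by a family of trees indexed by $y$, and take minima of ranks by forming products. They use this to show that isomorphism of computable trees is complete among $\Sigma^1_1$ equivalence relations. They must arrange for the ranks of the well-founded trees to depend only on equivalence classes. We instead hide these ranks by listing all ordinals below $\alpha$, a form of the padding used in \cite[Lemmas 6.5 and 6.11]{AS}. Our comparison of ordinals is an effective Mostowski collapse; see \cite{ST} for the corresponding fact about bisimilarity of trees, and \cite[Proposition 2.7]{CCK} for a related recursion into a fixed point.

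\smallskip

A ceer $E$ is called \emph{light for the jump} in \cite{AS} if $\Id^\dpl\leq E^\dpl$. In Section~\ref{sec:light}, which is independent of Section~\ref{sec:hyp}, we shorten the proof of the following result \cite[Theorem 1.6]{AS}.

\begin{thm}\label{thm:hhs}
A coinfinite c.e.\ set $A$ satisfies $E_A^\dpl\equiv\Id^\dpl$ exactly when it is not hyperhypersimple. Consequently, the ceers which are light for the jump have a $\Sigma^0_4$-complete index set.
\end{thm}

Coinfiniteness is implicit in \cite{AS}: if $A$ is cofinite, then $E_A^\dpl$ has finitely many classes. The remaining results of \cite{AS}, on higher jumps of ceers, dark jumps, and notations, are not treated here.

\section{Every HYP equivalence relation reduces to all high iterates of the jump}\label{sec:hyp}

Our reductions pass through equality of ordinals, where an ordinal is named by any point having that rank.

\begin{defn}
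An equivalence relation $R$ is a \emph{rank equivalence} if there is a computable well-founded strict partial order $\prec$ on $\omega$, with rank function $\rho$, so that
\[
u\mathrel{R}v\Leftrightarrow\rho(u)=\rho(v).
\]
It is \emph{bounded by} $\lambda$ if $\prec$ can be chosen with all ranks less than $\lambda$.
\end{defn}

Thus $i\mathrel{R^\dpl}j$ says that $\rho[W_i]$ and $\rho[W_j]$ are the same set of ordinals. We first show that one jump of a rank equivalence suffices to capture a given HYP equivalence relation.

\begin{lem}\label{lem:code}
For every HYP equivalence relation $E$, there is a rank equivalence $R$, bounded by a computable ordinal, so that $E\leq R^\dpl$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:trees}, fix a computable ordinal $\alpha$ and uniformly computable trees $T_{x,y}$ which have rank $\infty$ if $x\mathrel{E}y$ and rank less than $\alpha$ otherwise. Present $\alpha+\omega$ as a computable copy of $\alpha$ followed by the standard copy of $\omega$. Consider the tuples $(x,y,\sigma,\beta)$ with $\sigma\in T_{x,y}$ and $\beta<\alpha+\omega$. These form an infinite computable set, which we identify with $\omega$. Order them by
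\[
(x,y,\tau,\gamma)\prec(x,y,\sigma,\beta)\Leftrightarrow \tau\supsetneq\sigma \text{ and } \gamma<\beta,
\]
tuples with different $(x,y)$ being incomparable. This order is computable, and the last coordinate makes it well-founded. By induction on $\beta$,
\[
\rho(x,y,\sigma,\beta)=\sup_{\tau\supsetneq\sigma,\ \gamma<\beta}\min\bigl(\rk_{T_{x,y}}(\tau)+1,\gamma+1\bigr)=\min\bigl(\rk_{T_{x,y}}(\sigma),\beta\bigr).
\]
So the associated rank equivalence $R$ is bounded by $\alpha+\omega$.

Send $x$ to a c.e.\ index for
\[
C_x=\{(x,x,\emptyset,\beta):\beta<\alpha\}\cup\{(x,y,\emptyset,\alpha+y):y\in\omega\}.
\]
Since $\rk(T_{x,x})=\infty$, the ranks of the tuples in the first set are exactly the ordinals below $\alpha$. The tuple $(x,y,\emptyset,\alpha+y)$ has rank $\alpha+y$ if $x\mathrel{E}y$, and rank less than $\alpha$ otherwise. Hence
\[
\rho[C_x]=\alpha\cup\{\alpha+y : y\mathrel{E}x\},
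\]
and so $\rho[C_x]=\rho[C_{x'}]$ if and only if $x\mathrel{E}x'$.
\end{proof}

It remains to reduce rank equivalences to iterates and to fixed points of the jump. In both cases, the code of a point will be the set of codes of its predecessors.

\begin{lem}\label{lem:iterate}
Let $a\in\KO$, and let $R$ be a rank equivalence bounded by $\abs{a}$. Then $R\leq (F^{\dpl a})^\dpl$ for every equivalence relation $F$.
\end{lem}
\begin{proof}
The recursion theorem gives a total computable function $s$ so that
\[
W_{s(c,u)}=
\begin{cases}
\{s(b,w): w\prec u\} & \text{if } c=2^b \text{ with } b>0,\\
\{\langle n,z\rangle : \varphi_e(n)\!\downarrow \text{ and } z\in W_{s(\varphi_e(n),u)}\} & \text{if } c=3\cdot 5^e,\\
\emptyset & \text{otherwise.}
\end{cases}
\]
We show by induction on $c\in\KO$ that, for all $u$ and $v$,
\begin{equation}\label{eq:truncate}
W_{s(c,u)}=_{F^{\dpl c}}W_{s(c,v)}\Leftrightarrow \min(\rho(u),\abs{c})=\min(\rho(v),\abs{c}).
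\end{equation}
For $c=a$, this says that $u\mapsto s(a,u)$ is the desired reduction.

If $c=1$, both sides of \eqref{eq:truncate} are true.

Let $c=2^b$ and $\beta=\abs{b}$. By the inductive hypothesis, the $F^{\dpl c}$-class of $s(b,w)$ determines and is determined by $\min(\rho(w),\beta)$. So the set of $F^{\dpl c}$-classes met by $W_{s(c,u)}$ determines and is determined by $\{\min(\rho(w),\beta):w\prec u\}$. By \eqref{eq:rank}, this last set is
\[
\{\min(\gamma,\beta):\gamma<\rho(u)\}=\min(\rho(u),\beta+1).
\]

Let $c=3\cdot5^e$ and $\beta_n=\abs{\varphi_e(n)}$. Closures under $F^{\dpl c}$ are taken column by column. So, by the inductive hypothesis, the left side of \eqref{eq:truncate} holds if and only if $\min(\rho(u),\beta_n)=\min(\rho(v),\beta_n)$ for all $n$. This is equivalent to the right side, as $\abs{c}=\sup_n\beta_n$.
\end{proof}

For a fixed point, notations are unnecessary.

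\begin{lem}\label{lem:fixed}
If $F^\dpl\leq F$, then $R\leq F$ for every rank equivalence $R$.
\end{lem}
\begin{proof}
Let $f$ reduce $F^\dpl$ to $F$. The recursion theorem gives a total computable $g$ with $W_{g(u)}=\{f(g(w)):w\prec u\}$. By induction on $\max(\rho(u),\rho(v))$,
\begin{align*}
f(g(u))\mathrel{F}f(g(v))&\Leftrightarrow W_{g(u)}=_F W_{g(v)}\\
&\Leftrightarrow\{\rho(w):w\prec u\}=\{\rho(w):w\prec v\}\\
&\Leftrightarrow\rho(u)=\rho(v).
\end{align*}
The second step is the inductive hypothesis, and the third is \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:code}, $E\leq R^\dpl$ for a rank equivalence $R$ bounded by a computable ordinal $\lambda$. Put $\delta=\lambda+2$. If $\abs{b}\geq\delta$, then some $c\leq_\KO b$ has $\abs{c}=\lambda+2$, and so $F^{\dpl c}=(F^{\dpl a})^{\dpl\dpl}$ for a notation $a$ of $\lambda$. Lemma~\ref{lem:iterate} and Observation~\ref{obs:monotone} give
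\[
E\leq R^\dpl\leq (F^{\dpl a})^{\dpl\dpl}\leq F^{\dpl b}.
\]
If $F^\dpl\leq F$, then Lemma~\ref{lem:fixed} gives $E\leq R^\dpl\leq F^\dpl\leq F$.
\end{proof}

Since we have not used the properness of the jump \cite[Theorem 3.1]{CCK}, we obtain a short proof of it as well.

\begin{cor}
If $F$ is HYP, then $F^\dpl\not\leq F$.
\end{cor}
\begin{proof}
Let $A$ be the Turing jump of $F$. Then $E_A$ is HYP. If $F^\dpl\leq F$, then $E_A\leq F$ by Theorem~\ref{thm:main}, so $F$ computes $A$, which is impossible.
\end{proof}

\section{Lightness for the jump without injury}\label{sec:light}

Theorem~\ref{thm:hhs} comes from a combinatorial description of lightness for the jump, which is \cite[Theorem 2.4]{AS} with the added feature that the sets $V_j$ are finite. The proof in \cite{AS} is a finite injury argument in which every requirement builds its own auxiliary set. We keep its central idea, that a conflict can be resolved by enlarging the input of the reduction. However, we let all requirements share one auxiliary set, and this removes the injury. A similar device occurs in the classical proof that hyperhypersimple sets are not $Q$-complete \cite[Section III.4]{Odifreddi}.

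\begin{thm}\label{thm:light}
A ceer $E$ is light for the jump if and only if there is a uniformly c.e.\ sequence of finite sets $V_j$, each having an element $z_j$ whose $E$-class misses $\bigcup_{i\neq j}V_i$.
\end{thm}
\begin{proof}
Given such a sequence, $W\mapsto\bigcup_{j\in W}V_j$ reduces $\Id^\dpl$ to $E^\dpl$, because the image of $W$ meets the class of $z_j$ exactly when $j\in W$.

Conversely, let $h$ reduce $\Id^\dpl$ to $E^\dpl$. Then $\Phi(W_e)=[W_{h(e)}]_E$ is a well-defined injection from c.e.\ sets to $E$-closed c.e.\ sets, and it is computable on indices. It is also monotone, by the usual Rice--Shapiro argument. Indeed, suppose that $U\subseteq U'$ are c.e.\ and $z\in\Phi(U)$. By the recursion theorem, let $W_e$ enumerate $U$, and also all of $U'$ if $z$ appears in $\Phi(W_e)$. Then $z$ must appear, so $W_e=U'$ and $z\in\Phi(U')$.

\subsection*{Construction}
We enumerate the sets $V_j$ and a set $X$, whose index we know by the recursion theorem. Put $Y=\Phi(X)$ and $Y^n=\Phi(X\cup\{n\})$, with uniformly computable finite approximations $Y_s$ and $Y^n_s$. Since $\Phi$ is injective and monotone,
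\begin{equation}\label{eq:dichotomy}
Y^n=Y \text{ if } n\in X,\qquad Y^n\supsetneq Y\text{ if } n\notin X.
\end{equation}
At stage $s$, do the following for each $j\leq s$. Let the \emph{marker} of $j$ be the least number $n$ of the form $\langle j,m\rangle$ which is not yet in $X$, and let $D=Y^n_s\smallsetminus Y_s$.
\begin{enumerate}
\item If $D$ contains a number already in $V_{<j}=\bigcup_{i<j}V_i$, enumerate $n$ into $X$.
\item Otherwise, if $D\neq\emptyset$, enumerate $\min D$ into $V_j$.
\end{enumerate}

\subsection*{Verification}
We show by induction that the marker of $j$ has a final value $n_j$ and that $V_j$ is finite. As $V_{<j}$ is finite, $V_{<j}\cap Y\subseteq Y_s$ for all large $s$. Case (1) cannot occur for $j$ at such a stage: it would make $Y^n=Y$, so the number which triggered it would lie in $(V_{<j}\cap Y)\smallsetminus Y_s$. Thus the marker settles on some $n_j\notin X$. By \eqref{eq:dichotomy}, $z_j=\min(Y^{n_j}\smallsetminus Y)$ exists, and it is the number enumerated into $V_j$ at every large stage. So $V_j$ is finite.

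For every $j$, we have
\begin{equation}\label{eq:separate}
V_j\subseteq Y^{n_j}\qquad\text{and}\qquad V_{<j}\cap Y^{n_j}\subseteq Y.
\end{equation}
The first inclusion holds because each earlier marker $n$ of $j$ has $Y^n=Y\subseteq Y^{n_j}$. The second holds because otherwise case (1) would occur at all large stages.

Now suppose that $z_j\mathrel{E}w$ for some $w\in V_i$ with $i\neq j$. Recall that $Y$ and all the $Y^n$ are $E$-closed. If $i<j$, then $w\in (V_{<j}\cap Y^{n_j})\smallsetminus Y$. If $i>j$, then $w\in Y^{n_i}$, so $z_j\in (V_{<i}\cap Y^{n_i})\smallsetminus Y$. Both contradict \eqref{eq:separate}.
\end{proof}

Recall that a coinfinite c.e.\ set $A$ is \emph{hyperhypersimple} if there is no uniformly c.e.\ sequence of pairwise disjoint finite sets which all meet $\omega\smallsetminus A$. For the statement about index sets we quote, as in \cite{AS}, the classical theorem that $H=\{e: W_e\text{ is hyperhypersimple}\}$ is $\Pi^0_4$-complete \cite[Theorem XII.4.13]{Soare}.

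\begin{proof}[Proof of Theorem~\ref{thm:hhs}]
The map $W\mapsto[W]_{E_A}$ always reduces $E_A^\dpl$ to $\Id^\dpl$, so the question is whether $E_A$ is light for the jump. A sequence witnessing that $A$ is not hyperhypersimple satisfies the condition of Theorem~\ref{thm:light} for $E_A$. Conversely, take $V_j$ and $z_j$ as in that theorem. At most one $z_j$ is in $A$; discard the corresponding set. Then keep each number only in the first $V_j$ into which it is enumerated. The resulting sets are finite and disjoint, and each retains its $z_j$. So $A$ is not hyperhypersimple.

For a ceer $E$, both $\Id^\dpl$ and $E^\dpl$ are $\Pi^0_2$, so the existence of a reduction between them is $\Sigma^0_4$. For hardness, we must avoid cofinite sets. Let $(Q_i)_{i\in\omega}$ be the standard listing of the $\Pi^0_4$ sets, and let $f$ be computable with $n\in Q_i\Leftrightarrow f(i,n)\in H$. Given a $\Pi^0_4$ set $Q$, the recursion theorem provides $i$ with
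\[
Q_i=Q\cup\{n: W_{f(i,n)}\text{ is cofinite}\}.
\]
No $W_{f(i,n)}$ is cofinite, since it would then be hyperhypersimple. Hence $Q_i=Q$, and $n\notin Q$ if and only if $E_{W_{f(i,n)}}$ is light for the jump.
\end{proof}

\end{document}
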